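\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\BO}{\mathbf{BO}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Zh}{\ZZ[\tfrac12]}
\newcommand{\one}{\mathbf{1}}
\newcommand{\nn}{\mathfrak{n}}
\newcommand{\hn}{\widehat{\mathfrak{n}}}
\newcommand{\hE}{\widehat{E}}
\newcommand{\hA}{\widehat{A}}
\newcommand{\Mn}{\mathcal{M}^{\mathrm{norm}}}
\newcommand{\Me}{\mathcal{M}^{\infty}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\angles}[1]{\langle #1\rangle}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\NAlg}{NAlg}
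\DeclareMathOperator{\CAlg}{CAlg}
\DeclareMathOperator{\NSym}{NSym}
\DeclareMathOperator{\FEt}{FEt}
\DeclareMathOperator{\per}{per}

\begin{document}

\title{On the normed structures of the motivic spectrum $\BO$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the normed spectra, in the sense of Bachmann and Hoyois, whose
underlying motivic spectrum is the hermitian $K$-theory spectrum $\BO$. No
compatibility with the tensor product of forms is assumed. Over $\Spec\Zh$ they
form a contractible space. Over any noetherian $\Zh$-scheme of finite Krull
dimension we compute the components of this space and their loop spaces. Exactly
one component has the standard product, and over a field there is no other
component. The norms are essential: over a field, $\BO$ has only one
$E_\infty$ structure if and only if the Pythagoras number of the field is finite.
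\end{abstract}

\maketitle

\section{Introduction}

In \cite{PW} Panin and Walter constructed a motivic spectrum $\BO$ representing
hermitian $K$-theory and made it a commutative monoid in the motivic stable
homotopy category. We call their product the \emph{standard} one. Their strongest
result \cite[Theorem 1.5]{PW} says that, if $KO_1(S)$ and $KSp_1(S)$ are finite,
no other monoid structure with the same unit induces the tensor product on the groups
$KO_0^{[2n]}(X)$ of smooth $S$-schemes. The main example is $S=\Spec\Zh$.

The existence half of that theorem has been strengthened since. The standard
product comes from an $E_\infty$ structure \cite{BHop,HJNY,CHN}. A finer
structure still is that of a \emph{normed spectrum} \cite{BH}, which has coherent
multiplicative transfers along finite \'etale maps, and Shin \cite{Sh1,Sh2} has
put one on very effective hermitian $K$-theory.

In this paper we treat the uniqueness half at the level of normed spectra, and
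we drop both the finiteness hypothesis and the compatibility with the tensor
product. Throughout, $S$ is a noetherian scheme of finite Krull dimension with
$\frac12\in\Gamma(S,\mathcal O_S)$, and $\BO$ is pulled back from $\Spec\Zh$.
We do not treat residue characteristic $2$. Write $\Mn(S)$ for the
$\infty$-groupoid of normed spectra over $S$ whose underlying motivic spectrum is
equivalent to $\BO$. The equivalence is not part of the data. Write $\Me(S)$ for
the corresponding $\infty$-groupoid of $E_\infty$ rings.

\begin{thm}\label{T:contractible}
The space $\Mn(\Spec\Zh)$ is contractible.
\end{thm}

So over $\Zh$ the bare spectrum $\BO$ determines its product, its norms and all
their coherences. Over a general base the product determines the rest up to
equivalence.

\begin{thm}\label{T:unique}
\textup{(a)} The standard product underlies a normed spectrum. Two objects of
$\Mn(S)$, or two objects of $\Me(S)$, are equivalent as soon as their underlying
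monoids are isomorphic.

\textup{(b)} Suppose $S$ is regular and separated. Then the standard product is the
only monoid structure with unit $\angles1$ inducing the tensor product on the
$KO_0^{[2n]}(X)$. Hence up to equivalence $\BO$ has exactly one normed structure
compatible with the tensor product.
\end{thm}

Both theorems come from a classification. Let $\nn$ be the nilradical of
$\BO^{0,0}(S)$. Superscripts $\pm$ denote the eigenspaces of $\angles{-1}$ on a
rational object. In particular the rational sphere is
$\one_\QQ=\one^+\oplus\one^-$. In Definition \ref{D:periods} we describe an
explicit set $P(S)=P^+(S)\times P^-(S)$ of \emph{periods}.

\begin{thm}\label{T:main}
There are bijections
\[
\pi_0\Mn(S)\cong P^+(S),\qquad \pi_0\Me(S)\cong P^+(S)\times P^-(S),
\]
under which forgetting the norms is a section of the first projection. The set
$P^\pm(S)$ is a point if and only if $\Ext(\QQ,\nn)^\pm=0$. At any base point there
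are equivalences of spaces
\[
\Omega\Mn(S)\simeq\Map(\one^+,\BO),\qquad
\Omega\Me(S)\simeq\Map(\one^+\oplus\one^-,\BO).
\]
\end{thm}

Thus the norms remove exactly the part of the moduli which comes from Witt
theory. The next result shows that this part can be large, and that Theorem
\ref{T:contractible} cannot hold for all $S$.

\begin{thm}\label{T:examples}
Let $k$ be a field of characteristic not $2$.

\textup{(a)} If $S$ is regular and separated of dimension at most $1$, for instance
$S=\Spec k$, then $\Mn(S)$ is connected. The space $\Mn(\mathbf P^2_k)$ is not
connected.

\textup{(b)} The components of $\Me(\Spec k)$, and also the isomorphism classes of
commutative monoids with underlying spectrum $\BO$, are in bijection with
$\Ext(\QQ,GW(k)_{\mathrm{tors}})$. This group is zero if $k$ has finite
Pythagoras number and is uncountable otherwise.

\textup{(c)} For a number field $K$ the space $\Mn(\Spec\mathcal O_K[\frac12])$ is
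contractible if and only if $K$ is totally real. The space $\Me(\Spec\Zh)$ is
connected but not contractible.
\end{thm}

For example over $\RR(x_1,x_2,\dots)$ the spectrum $\BO$ has uncountably many
$E_\infty$ structures, and exactly one of them admits norms.

The closest earlier uniqueness results concern $E_\infty$ refinements of a
\emph{given} product. Baker and Richter \cite{BR} proved that these are unique for
topological $KU$ and $KO$. Naumann, Spitzweck and {\O}stv{\ae}r \cite{NSO} did so
for algebraic $K$-theory, and they expected the same for hermitian $K$-theory over
bases containing $\sqrt{-1}$. Both papers use Robinson's obstruction theory. We use
no obstruction theory, but we borrow their key observation that the ring of
cooperations is ind-\'etale modulo each prime.

Here is an outline of the proof. Write $E=\BO$ and let $E'$ be the same spectrum
with some other normed structure. We first show that $E\wedge E$ is free over $E$
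on a ring $\Lambda$ of numerical Laurent polynomials (\S\ref{S:operations}). This
rests on the topological computations of \cite{AHS,AC}; for cooperations in Witt
theory compare \cite{An,BHop}. Congruences in $\Lambda$ force the product of $E'$ to
be standard modulo $\nn$ (\S\ref{S:multiplications}). We then invert in
$E\wedge E'$ the polynomials taking the value $1$ at $1$. This localization
preserves the norms, and it identifies the profinite completions of $E$ and $E'$
(\S\ref{S:normedBO}). On the other hand the rationalization of $E'$ is freely
generated by one invertible class (\S\ref{S:rational}). In the normed case that
class lies in the plus part, because its norm along $S[\sqrt{-1}]\to S$ generates
the minus part. This step is modelled on the computation of the geometric fixed
points of a norm in \cite{HHR}. What remains is the gluing map in the arithmetic
square, and this is the period (\S\ref{S:periods}). Forms of $K$-theory which
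differ only multiplicatively go back to Morava \cite{Mo}.

\section{Ranks, signatures and the rationalization of $\BO$}

We write $SH(S)$ for the stable $\infty$-category, and $[F,F']$ for homotopy
classes of maps. A \emph{monoid} is a commutative monoid in the homotopy category.
Pullback to the residue fields of $S$ is conservative \cite[Proposition B.3]{BH}.

From now on $E=\BO$ with the $E_\infty$ structure of \cite[\S7]{HJNY}. It is induced
by the tensor product of forms and refines the standard product. We put
$\pi_0F=[\one,F]$, $A=\pi_0E$ and $h=1+\angles{-1}$. Let $\beta\in\pi_{8,4}E$ be the
periodicity unit, and let $\alpha\in\pi_{4,2}E$ be the class of the symplectic
plane, so that $\alpha^2=2h\beta$. Over a field and over $\Zh$ we have $A=GW$ and
$\pi_{4,2}E=\ZZ\alpha$.

Set $L^+=S^{4,2}\wedge\one^+$, $L^-=S^{8,4}\wedge\one^-$ and $L=L^+\oplus L^-$. Then
$L$ is invertible among rational spectra. The class
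$t=(\alpha,\beta)\colon L\to E_\QQ$ is a unit, and by \cite{DF} its powers give an
equivalence
\begin{equation}\label{E:borel}
\bigoplus_{n\in\ZZ}L^n\xrightarrow{\ \sim\ }E_\QQ .
\end{equation}
So $A_\QQ=\bigoplus_i t^i\,[\one,L^i]$ is a graded ring. We write $a=\sum a_i$ for
the decomposition of an element. Over a field $k$ we have
$[\one,\one_\QQ]=GW(k)_\QQ=A_\QQ$ by Morel's theorem, and so $[\one,L^i]=0$ for
$i\ne0$.

\begin{defn}
A \emph{place} of $S$ is a morphism $\sigma\colon\Spec k\to S$ with $k$
algebraically closed (a \emph{complex} place) or real closed (a \emph{real} place).
For $F\in SH(S)$ let $H_\sigma(F)$ be the graded $\QQ$-vector space with
$H_\sigma(F)_n=[(L^\pm)^n,\sigma^*F_\QQ]$, where the sign is $+$ for complex places and
$-$ for real places. The image of a class $z$ in $H_\sigma(F)$ is its \emph{symbol}
$z_\sigma$.
\end{defn}

Thus $H_\sigma(E)=\QQ[t^{\pm1}]$ and
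$H_\sigma(E\wedge E)=\QQ[t_L^{\pm1},t_R^{\pm1}]$, where the subscripts indicate the
left and right factors. For $a\in A$ the symbol $a_\sigma$ is an integer, namely the
rank or the signature of $\sigma^*a$.

\begin{lem}\label{L:places}
\textup{(a)} The ideal $\nn$ consists of the $a\in A$ all of whose symbols vanish.

\textup{(b)} The ideal $\nn_\QQ\subset A_\QQ$ is graded and nilpotent.

\textup{(c)} An endomorphism of $\bigoplus_{n\in\ZZ}L^n$ which is bijective on every
$H_\sigma$ is an equivalence.
\end{lem}

\begin{proof}
For a field $k$, every prime ideal of $GW(k)$ contains the kernel of the rank or of a
signature. The intersection of these kernels is the torsion subgroup, which is
$2$-primary \cite[Chapter VIII]{Lam}.

(a) If the symbols of $a$ vanish, then $a$ is nilpotent over every residue field. So
$E[a^{-1}]=0$, and $a$ is nilpotent. The converse is clear.

(b) The ideal is graded because it contains all homogeneous elements of nonzero
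degree. Its elements vanish over every residue field. Filter $A_\QQ$ by codimension
of support. Each of the $\dim S+1$ graded pieces is a subquotient of a sum of groups
of cohomology of local schemes with support in the closed point $s$. On such a group
$A_\QQ$ acts through $\pi_0(s^*E_\QQ)$. So $\nn_\QQ^{\dim S+1}=0$.

(c) We may work over a field. The endomorphism is then diagonal, and its entries are
elements of $GW(k)_\QQ$ lying in no prime ideal.
\end{proof}

\section{The operations of $\BO$}\label{S:operations}

Let
\[
\Lambda=\{f\in\QQ[v^{\pm1}]\mid f(k^2)\in\ZZ[\tfrac1k]\text{ for all integers }k\ge1\}.
\]
For the topological spectrum $KO$ one has
$\pi_{4*}(KO\wedge KO)=\pi_{4*}KO\otimes\Lambda$, where $v$ is the ratio of the right
and left images of a generator of $\pi_4KO$ \cite{AHS}. The abelian group $\Lambda$ is
free, being a subgroup of the free group $\pi_0(KU\wedge KU)$ \cite{AC}. Fermat's
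little theorem gives, for $f\in\Lambda$ and primes $\ell$,
\begin{equation}\label{E:fermat}
f^\ell-f\in\ell\Lambda,\qquad\qquad
v^{(\ell-1)/2}-1\in\ell\Lambda\quad(\ell\ne2).
\end{equation}
By the first relation $\Lambda/\ell$ is a union of finite products of copies of
$\mathbb F_\ell$. By the second, with $\ell=3$, a ring homomorphism $\Lambda\to\ZZ$
cannot send $v$ to $-1$. So \emph{evaluation at $1$ is the only ring homomorphism
$\Lambda\to\ZZ$.}

Let $\Gamma=\pi_0(E\wedge E)$.

\begin{prop}\label{P:coop}
There is a ring homomorphism $\Lambda\to\Gamma$, pulled back from $\Zh$, which sends
a basis of $\Lambda$ to a basis of the left $E$-module $E\wedge E$. We have
$\alpha_Lv=\alpha_R$, and $v=t_R/t_L$ in $\Gamma_\QQ$. Over a field the
comultiplication $\Delta$ of $\Gamma=A\otimes\Lambda$ sends $f(v)$ to
$f(v\otimes v)\in\Lambda\otimes\Lambda$.
\end{prop}

\begin{proof}
By \cite[Theorems 8.2 and 9.4]{PW}, $E$ is obtained by filtered colimits from
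$\Sigma^{4j,2j}$-suspensions of finite unions of quaternionic Grassmannians, and these
have free $E$-cohomology on classes of bidegrees $(4i,2i)$. They are finite cell
spectra \cite{RSO} and so are dualizable. Therefore the $E$-module $E\wedge E$ is
obtained by filtered colimits from finite sums of modules $\Sigma^{4j,2j}E$. Put
$R=\pi_{4*,2*}E$ and $G=\pi_{4*,2*}(E\wedge E)$. It follows that $G$ is flat over
$R$, and that
\begin{equation}\label{E:kunneth}
\pi_\star r(E)\otimes_RG\cong\pi_\star r(E\wedge E)
\end{equation}
for every base change or Betti realization functor $r$.

Suppose first $S=\Spec\RR$. Then $R=R^+\times_{R^0}R^-$ with
\[
R^+=\ZZ[\alpha,\beta^{\pm1}]/(\alpha^2-4\beta),\qquad
R^-=\ZZ[\beta^{\pm1}],\qquad R^0=\mathbb F_2[\beta^{\pm1}],
\]
the two projections being given by rank and signature. By flatness
$G=G^+\times_{G^0}G^-$ for the corresponding base changes of $G$. The complex and real
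realizations of the ring spectrum $E$ are $KO$ and $KO[\frac12]$
\cite{ARO}, \cite[Lemma 3.9]{BHop}, \cite{Ban}. So \eqref{E:kunneth} gives
\[
G^+=R^+\otimes\Lambda\quad(v=\alpha_R/\alpha_L),\qquad
G^-[\tfrac12]=R^-\otimes\Lambda[\tfrac12]\quad(v=\beta_R/\beta_L).
\]
As $G^-$ is torsion free, $G^-=R^-\otimes\Lambda'$ for a ring $\Lambda'$ with
$\Lambda'[\frac12]=\Lambda[\frac12]$. The degree zero part of $G$ consists of the pairs
$(f,f')\in\Lambda\times\Lambda'$ which match under a certain isomorphism
$\Lambda/2\cong\Lambda'/2$.

For odd $k$ there is a map of monoids $\psi^k\colon E\to E[\frac1k]$ with
$\psi^k(t)=k^2t$ \cite{FH}, \cite[Theorem 3.1]{BHop}. The induced map
$G\to R[\frac1k]$ sends a matching pair $(f,f')$ to a form of rank $f(k^2)$ and
signature $f'(k^2)$. Hence $(f-f')(k^2)\in2\ZZ[\frac1k]$. For even $k$ this holds
because $f-f'\in\Lambda[\frac12]$. So $f-f'\in2\Lambda$. Thus
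$\Lambda'\subset\Lambda$, and the inclusion is bijective modulo $2$ and after
inverting $2$. So $\Lambda'=\Lambda$, and $f\mapsto(f,f)$ gives a ring isomorphism
$R\otimes\Lambda\cong G$.

Now let $\widetilde R$ and $\widetilde G$ be the rings for $S=\Spec\Zh$. We have
$GW(\Zh)=\ZZ^2\oplus\ZZ/2$. So $\widetilde R\to R$ is onto, and its kernel $J$
satisfies $2J=J^2=J\cap2\widetilde R=0$. By flatness
$\widetilde G=G\times_{G/2}\widetilde G/2$. The ring $\Lambda/2$ is Boolean, so
$\Lambda/2\to G/2$ lifts uniquely to $\widetilde G/2$. This gives a ring map
$\Lambda\to\widetilde G$. The map of flat modules
$\widetilde R\otimes\Lambda\to\widetilde G$ is bijective modulo $J$ and so is
bijective. With \eqref{E:kunneth} this proves the first assertion.

The two formulas for $v$ are equations in torsion free groups over $\Zh$, and they
can be checked on symbols. Over $\Zh$ and over fields $A$ comes from the sphere, so
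$\Gamma\otimes_A\Gamma=A\otimes\Lambda\otimes\Lambda$. The symbols of $\Delta f$ are
$f(v\otimes v)$, which therefore lies in $\Lambda\otimes\Lambda$. Over $\Zh$ the
difference $\Delta f-f(v\otimes v)$ is a derivation with values in
$J\otimes\Lambda\otimes\Lambda$. It vanishes because $f\equiv f^2$ modulo $2\Lambda$.
\end{proof}

Hence for every $E$-module $M$ and every $r\geq 0$ we have a Kronecker isomorphism
\begin{equation}\label{E:UCT}
[E^{\wedge r},M]\cong\Hom(\Lambda^{\otimes r},\pi_0M),\qquad
\varphi\mapsto\angles{\varphi,-}.
\end{equation}
We extend $\angles{\varphi,-}$ $A$-linearly when convenient. After rationalization
\begin{equation}\label{E:action}
\varphi(t^{n_1}\wedge\dots\wedge t^{n_r})
=\angles{\varphi,v^{n_1}\otimes\dots\otimes v^{n_r}}\,t^{n_1+\dots+n_r}.
\end{equation}
Call $\varphi\colon E\to E$ \emph{unipotent} if it induces the identity on every
$H_\sigma$. By \eqref{E:action} this means that $\angles{\varphi,f}\in f(1)+\nn$ for
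all $f\in\Lambda$. The ideal $\nn$ need not be nilpotent, even over a field, so the
following needs a proof.

\begin{lem}\label{L:unipotent}
A unipotent map $\varphi\colon E\to E$ is an equivalence.
\end{lem}

\begin{proof}
We may work over a field. Let $\Lambda_n=\Lambda\cap\sum_{|i|\le n}\QQ v^i$. This is a
pure subgroup of finite rank of a free group, so it is a finitely generated direct
summand. It follows that $\Delta\Lambda_n\subset\Lambda_n\otimes\Lambda_n$. The map
$E\wedge\varphi$ acts on $\Gamma$ by $(1\otimes\angles{\varphi,-})\Delta$. This
preserves the finite free $A$-modules $A\otimes\Lambda_n$ and is the identity modulo
$\nn$, so it is bijective. Thus $E\wedge\varphi$ is an equivalence. Composition with
$\varphi$ on the right is then a bijection of the ring $[E,E]$, so $\varphi$ is a
unit.
\end{proof}

\section{Multiplications on $\BO$ and their completions}\label{S:multiplications}

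A \emph{multiplication} on $E$ is a monoid structure with the standard unit. We write
$E'$ and $E''$ for $E$ equipped with a multiplication. The ring $A$ and the modules
over it always refer to the standard product.

\begin{lem}\label{L:rigid}
\textup{(a)} Every monoid whose underlying spectrum is equivalent to $E$ is isomorphic
to some $E'$.

\textup{(b)} Every multiplication induces the standard product on every $H_\sigma(E)$.

\textup{(c)} Every map of monoids $E'\to E''$ is unipotent.
\end{lem}

\begin{proof}
(a) Let $e\in A$ be the unit of a monoid structure on $E$. At a complex place the
group $GW(k)=\ZZ$ inherits a ring structure with unit $e_\sigma$. At a real place so
does $GW(k)/h=\ZZ$, because $h$ comes from the sphere. Hence all $e_\sigma$ are
$\pm1$, and $e$ is a unit of $A$. Transport the structure along multiplication by $e$.

(b) For a multiplication $m'$ the product of $t^a$ and $t^b$ is $c(a,b)t^{a+b}$, where
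$c(a,b)=\angles{m',v^a\otimes v^b}_\sigma$ is an integer. We have
$c(a,0)=c(0,b)=1$. By \eqref{E:fermat} the function $c(-,b)$ is periodic modulo $\ell$
with period $(\ell-1)/2$ for every odd prime $\ell$. Taking $\ell=3$ shows that $c$
never vanishes. Associativity gives
\[
c(a,b)\,c(a+b,-b)=c(b,-b),
\]
so $c(-,b)$ is bounded. Therefore $(\ell-1)/2$ is an exact period of $c(-,b)$ for all
large $\ell$. By Dirichlet's theorem these numbers have no common prime factor. So
$c(-,b)$ is constant, with value $1$.

(c) Such a map $\varphi$ sends $t^n$ to $c^nt^n$ in $H_\sigma$ for some
$c\in\QQ^\times$. Then $f\mapsto\angles{\varphi,f}_\sigma=f(c)$ is a ring homomorphism
$\Lambda\to\ZZ$, so $c=1$.
\end{proof}

Let $\hE=\prod_\ell E^\wedge_\ell$ be the profinite completion, $\hE_\QQ$ its
rationalization, and $\hA=\pi_0\hE$. Call an abelian group \emph{complete} if
$\Hom(\QQ,-)$ and $\Ext(\QQ,-)$ vanish on it. Complete groups have no nonzero divisible
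subgroups, and cokernels of maps of complete groups are complete. Since $A/\nn$ is
torsion free, we have inclusions of complete $A$-modules
\[
\hn:=\Ext(\QQ/\ZZ,\nn)\subset\Ext(\QQ/\ZZ,A)\subset\hA .
\]
The cokernel of $\nn\to\hn$ is the $\QQ$-vector space $\Ext(\QQ,\nn)$. Suppressing the
evident maps, we get for every $n\geq 1$
\begin{equation}\label{E:dense}
\hn=\nn+n\hn,\qquad \hn_\QQ=\hn+\nn_\QQ,\qquad \hn_\QQ/\nn_\QQ=\Ext(\QQ,\nn).
\end{equation}
Call $\varphi\colon E\to\hE$ \emph{unipotent} if $\angles{\varphi,f}\in f(1)+\hn$ for
all $f\in\Lambda$.

\begin{lem}\label{L:hat}
\textup{(a)} An additive map $\hA\to\hA$ which sends $\nn$ into $\hn$ preserves $\hn$.
In particular $\hn$ is closed under products.

\textup{(b)} The sets $1+\hn$ and $1+\hn_\QQ$ are multiplicative groups.

\textup{(c)} A unipotent map $\varphi\colon E\to\hE$ is an equivalence modulo every
prime. Its composite with a unipotent map $\psi\colon E\to E$ is unipotent.
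\end{lem}

\begin{proof}
(a) The induced map from the divisible group $\Ext(\QQ,\nn)$ to the complete group
$\hA/\hn$ is zero.

(b) Let $y\in\hn$. By \eqref{E:dense}, $y$ acts nilpotently on each $\hn/\ell$. So the
cokernel of $1+y$ on $\hn$ is divisible and complete, hence zero. Solving
$(1+y)y'=-y$ gives an inverse $1+y'$. The rational case follows, because
$\hn_\QQ=\hn+\nn_\QQ$ and $\nn_\QQ$ is nilpotent.

(c) As $\Lambda$ is free, \eqref{E:UCT} and \eqref{E:dense} let us write
$\varphi=\varphi_0+\ell^2\varphi_1$, where $\varphi_0$ is a unipotent endomorphism of
$E$ followed by the completion map. Since $\ell^2$ kills the Moore spectrum
$\one/\ell$, the first claim follows from Lemma \ref{L:unipotent}. For the second,
$\angles{\varphi\psi,f}=\angles{\varphi,\psi_*f}$ and $\psi_*f\in f+\nn\Gamma$.
\end{proof}

Fix a multiplication $E'$ and let $B=E\wedge E'$. The $A$-algebra $\pi_0B$ has
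underlying module $\Gamma=A\otimes\Lambda$. Its elements with vanishing symbols form
the nil ideal $\nn\otimes\Lambda$. By Lemma \ref{L:rigid}(b) the quotient by this ideal
is the ring $A/\nn\otimes\Lambda$. Let
\[
V=\{f\in\Lambda\mid f(1)=1\}\subset\pi_0B,\qquad \Pi=(\pi_0B)[V^{-1}].
\]

\begin{prop}\label{P:kappa}
\textup{(a)} For every $A$-module $M$ the map $M\to M\otimes_A\Pi$ has uniquely
divisible kernel and cokernel.

\textup{(b)} There is exactly one unipotent map of monoids $\kappa\colon E'\to\hE$. It
is the only map of monoids for which $\angles{\kappa,V}$ consists of units.
\end{prop}

\begin{proof}
(a) Fix a prime $\ell$. Idempotents lift uniquely along nil ideals. So by
\eqref{E:fermat} there is a unique map of $A$-algebras
\[
\theta\colon\Gamma/\ell=A/\ell\otimes\Lambda/\ell\longrightarrow\pi_0B/\ell
\]
which is the identity modulo $\nn$. We claim that $\theta$ is bijective.

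The ring $\pi_0B$ is a $\Gamma$-comodule algebra with underlying comodule
$(\Gamma,\Delta)$. So $\Delta\theta$ and $(1\otimes\theta)\Delta$ are maps of
$A$-algebras $\Gamma/\ell\to(\Gamma\otimes_A\pi_0B)/\ell$. They agree modulo
nilpotents, hence on idempotents, hence everywhere. Applying the counit
$\varepsilon\colon\Gamma\to A$ gives $\theta=(1\otimes\varepsilon\theta)\Delta$. Since
$\Lambda$ is free, $\varepsilon\theta$ is the reduction of $\angles{\varphi,-}$ for a
unipotent $\varphi\colon E\to E$. Then $\theta$ is the reduction of $\varphi_*$, and
the claim follows from Lemma \ref{L:unipotent}.

As $\theta(f)-f$ is nilpotent, we get
$\Pi/\ell\cong A/\ell\otimes(\Lambda/\ell)[V^{-1}]$. If $f(1)=0$, then
$1-f^{\ell-1}$ lies in $V$ and kills $f$ modulo $\ell$. So
$(\Lambda/\ell)[V^{-1}]=\mathbb F_\ell$ and $A/\ell\cong\Pi/\ell$. The complex of flat
$A$-modules $K=(A\to\Pi)$ therefore becomes acyclic after tensoring with any
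$A/\ell$-module, in particular with the kernel and cokernel of $\ell$ on $A$. So
$\ell$ acts invertibly on $K$ in the derived category of $A$. This proves (a).

(b) By \eqref{E:UCT}, maps of monoids $E'\to\hE$ correspond to maps of $A$-algebras
$\pi_0B\to\hA$. Since $K$ is rational, evaluation at $1$ gives
\[
\Hom_A(\Pi\otimes_A\Pi,M)\cong\Hom_A(\Pi,M)\cong M
\]
for every complete $A$-module $M$. With $M=\hA$ this shows that there is exactly one
map of $A$-algebras $\Pi\to\hA$. So exactly one $\kappa$ inverts $V$. With
$M=\hA/\hn$ it shows that this map agrees modulo $\hn$ with the map
$\Pi\to A/\nn\otimes\Lambda[V^{-1}]\to A/\nn$ given by evaluation at $1$. So $\kappa$
is unipotent. Conversely a unipotent map inverts $V$ by Lemma \ref{L:hat}(b).
\end{proof}

\section{Normed spectra}

Let $\NAlg$ be the $\infty$-category of normed spectra over the category of smooth
$S$-schemes \cite[Definition 7.1]{BH}, and let $\CAlg$ be that of $E_\infty$ rings in
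$SH(S)$. Below $p\colon Y\to X$ always denotes a finite \'etale map of smooth
$S$-schemes. For a class $z$ of a normed spectrum we write $N_p(z)$ for the norm of
its pullback to $Y$. We need three results of Bachmann and Hoyois.

\begin{enumerate}
\item[(N1)] $\NAlg$ is presentable, and $\NAlg\to\CAlg$ is conservative and preserves
limits and colimits \cite[Proposition 7.6]{BH}.
\item[(N2)] If $D$ is normed and $z\in\pi_{*,*}D$ is such that every $N_p(z)$ is a
unit of $D_X[z^{-1}]$, then $D\to D[z^{-1}]$ is a map of normed spectra
\cite[Proposition 12.6]{BH}.
\item[(N3)] The free normed spectrum $\NSym(F)$ is the colimit, along its norm maps,
of the spectra $f_\sharp p_\otimes F_Y$, indexed by the smooth $f\colon X\to S$ and
the $p\colon Y\to X$ with cartesian squares as morphisms \cite[Theorem 16.19]{BH}.
\end{enumerate}

Suppose a normed map $D\to D'$ is on underlying $E_\infty$ rings the localization at a
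set of classes. Pushouts of normed spectra are computed in $\CAlg$. So the space of
normed maps out of $D'$ is the union of those components of the space of normed maps
out of $D$ which invert these classes.

Let $q\colon S[i]\to S$ be obtained by adjoining a square root of $-1$, and write
$N=N_q$. The basis $1,i$ identifies $q_\otimes S^{4,2}$ with $S^{8,4}$. So $N$ is a
multiplicative operation $\pi_{4n,2n}D\to\pi_{8n,4n}D$, and $N(z)$ is a unit whenever
$q^*z$ is one.

\begin{lem}\label{L:norms}
\textup{(a)} The operation $(2-h)N$ is additive. In particular $z\mapsto N(z)_\sigma$
is a ring homomorphism for every real place $\sigma$.

\textup{(b)} Let $p$ have degree $d$ and let $\sigma$ be a place of $X$. If $\sigma$
is complex, then $\sigma^*N_p(z)=z^d$. If $\sigma$ is real, then
$\sigma^*N_p(z)=z^aN(z)^b$ for some $a,b$ with $a+2b=d$. For $z$ of nonzero degree
these hold for a suitable trivialization of the Thom spectrum.
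\end{lem}

\begin{proof}
(a) The cross term of $q_\otimes(F\oplus F')$ lies in the image of $q_\sharp$
\cite[Corollary 5.13]{BH}. The element $2-h=1-\angles{-1}$ acts on it by zero, because
$\angles{-1}=1$ over $S[i]$. The signatures of $2-h$ are $2$.

(b) Over $\sigma$ the scheme $Y$ becomes isomorphic to
$Y_0=X^{\sqcup a}\sqcup X[i]^{\sqcup b}$, with $b=0$ in the complex case. So $\sigma$
lifts to the finite \'etale $X$-scheme $\operatorname{Isom}_X(Y,Y_0)$. Over this
smooth $S$-scheme the formula holds by base change for norms.
\end{proof}

The following is a variant of results of \cite[\S12]{BH}.

\begin{lem}\label{L:square}
Rationalization and profinite completion lift to localization functors on $\NAlg$.
For surjective $p$ we have $p_\otimes\one_\QQ=\one_\QQ$.
\end{lem}

\begin{proof}
Let $p$ be surjective and $n\ge1$. By Lemma \ref{L:norms} the ranks and signatures of
$N_p(n)\in\pi_0\one_X$ are positive powers of $n$. Over each residue field $k$ of $X$
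the elements $n$ and $N_p(n)$ therefore lie in the same primes of $GW(k)$. So
$\one_X[n^{-1}]=\one_X[N_p(n)^{-1}]$. By (N2), $\one_\QQ$ is a normed spectrum, and
rationalization is the coproduct with it. As $p_\otimes$ preserves filtered colimits,
we also get $p_\otimes\one_\QQ=\one_\QQ$.

Thus $p_\otimes$ preserves rational spectra. By (N3), for rational $F$ the map
$\NSym(F)\to\NSym(0)=\one$ is an equivalence modulo every prime. Localize $\NAlg$ at
these maps, with $F$ running through a set which generates the rational spectra under
colimits. The local objects are the profinitely complete ones. By (N1) the
equivalences modulo every prime form a strongly saturated class. So this localization
is profinite completion on underlying spectra.
\end{proof}

\section{The normed spectrum $\BO$ and its completion}\label{S:normedBO}

We need one normed structure to which the others can be compared. It comes from
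Shin's theorem.

\begin{prop}\label{P:existence}
The $E_\infty$ ring $E$ underlies a normed spectrum.
\end{prop}

\begin{proof}
Let $\mathbf{ko}$ be the framed suspension spectrum of the stack of nondegenerate
symmetric bilinear forms. Shin \cite{Sh1,Sh2} makes it a normed spectrum, compatibly
with base change. By \cite[\S7]{HJNY}, $\beta$ lifts to $\mathbf{ko}$, we have
$\mathbf{ko}[\beta^{-1}]=E$, and over a field $\mathbf{ko}$ is the very effective cover
of $E$.

By (N2) we must show that each $N_p(\beta)$ is a unit of $E_X$. Locally on $X$ it has
the form $a\beta^d$ with $a\in\pi_0E_X$, and it suffices that all symbols of $a$ be
$\pm1$. By Lemma \ref{L:norms}(b) the ranks are $\pm1$, and we only have to consider the
signature $b$ of $N(\beta)/\beta^2$ over $\RR$. It is odd, being congruent to the rank.

The norm gives a map of monoids $q_\otimes q^*\mathbf{ko}\to E$. The real realization
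of $q_\otimes F$ is the complex realization of $F$ \cite[\S11]{BH}, and that of
$\mathbf{ko}$ is connective real $K$-theory $ko$ \cite{ARO}. So we get a map of ring
spectra $ko\to KO[\frac12]$ sending a generator of $\pi_8$ to $b$ times a unit. That
generator becomes a unit after $K(1)$-localization at an odd prime $\ell$. So
$\ell\nmid b$, and $b=\pm1$.
\end{proof}

We fix such a structure on $E$. From now on $\cC$ is either $\NAlg$ or $\CAlg$. A
\emph{$\cC$-structure} is an object $E'$ of $\cC$ with underlying spectrum $E$ and with
the standard unit. By Lemma \ref{L:rigid}(a) every object of $\Mn(S)$ or $\Me(S)$ is
equivalent to one.

\begin{thm}\label{T:complete}
For every $\cC$-structure $E'$ the unipotent maps form a contractible subspace of
$\Map_\cC(E',\hE)$.
\end{thm}

\begin{proof}
The spectrum $B=E\wedge E'$ is the coproduct of $E$ and $E'$ in $\cC$. We claim that
$B\to B[V^{-1}]$ is a map in $\cC$. Only the normed case needs an argument.

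Let $\sigma$ be a real place of $S$. By Lemma \ref{L:norms}(a), $\chi(z)=N(z)_\sigma$
is a ring homomorphism on $\pi_0B$. It takes values in $\Lambda$, as do all symbols of
elements of $A\otimes\Lambda$. It kills the nil ideal $\nn\otimes\Lambda$. So its
restriction to $\Lambda$ is a ring endomorphism of $\Lambda$.

The relation $\alpha_Lv=\alpha_R$ involves only the left $E$-module structure, so it
holds in $B$. The maps from $E$ and $E'$ to $B$ are normed. Hence
$N(\alpha_L)_\sigma=a\,t_L$ and $N(\alpha_R)_\sigma=a't_R$ for integers $a$ and $a'$.
We have $a\ne0$ because $q^*\alpha$ is a unit of $q^*E_\QQ$. Therefore
$\chi(v)=(a'/a)v$. Now $f\mapsto\chi(f)(1)$ is a ring homomorphism $\Lambda\to\ZZ$, so
$a'=a$. We conclude that
\[
N(f)_\sigma=f\qquad\text{for all }f\in\Lambda .
\]

Let $p\colon Y\to X$ have degree $d$, with $X$ of finite type, and let $f\in\Lambda$.
By Lemma \ref{L:norms}(b) every symbol of $N_p(f)$ is one of $1,f,\dots,f^d$. So the
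element $\prod_{j=0}^d(N_p(f)-f^j)$ of $\pi_0B_X$ has vanishing symbols and is
nilpotent. It follows that $N_p(f)$ divides a power of $f$. By (N2) each $B[f^{-1}]$ is
normed, and $B[V^{-1}]$ is their coproduct under $B$. This proves the claim.

The $B[V^{-1}]$-cohomology of a smooth scheme $X$ of finite type is
$E^{*,*}(X)\otimes_A\Pi$. By Proposition \ref{P:kappa}(a), $E\to B[V^{-1}]$ is an
equivalence modulo every prime. So the space of maps $B[V^{-1}]\to\hE$ in $\cC$ under
$E$ is contractible, by Lemma \ref{L:square}. This is the space of maps $E'\to\hE$ in
$\cC$ which invert $V$. By Proposition \ref{P:kappa}(b) these are the unipotent ones.
\end{proof}

So $\kappa$ lifts to $\cC$. Its fiber is rational by Lemma \ref{L:hat}(c), and we have
in $\cC$
\begin{equation}\label{E:fracture}
E'\simeq\hE\times_{\hE_\QQ}E'_\QQ .
\end{equation}

\section{The universal property of the rationalization}\label{S:rational}

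Let $E'$ be a multiplication, and let $s\colon L\to E_\QQ$ be a class with no vanishing
symbol. By Lemmas \ref{L:places}(c) and \ref{L:rigid}(b), $s$ is a unit of $E'_\QQ$,
and its powers in $E'_\QQ$ give an equivalence
\begin{equation}\label{E:powers}
\bigoplus_{n\in\ZZ}L^n\xrightarrow{\ \sim\ }E'_\QQ .
\end{equation}
In particular there is a unique isomorphism of monoids $E_\QQ\to E'_\QQ$ sending $t$ to
$s$. We call $s$ a \emph{generator} if all its symbols are $t$, that is if
$s\in(1+\nn_\QQ)t$.

\begin{thm}\label{T:rational}
Let $E'$ be a $\cC$-structure, $s$ a generator, and $D$ a rational object of $\cC$.

\textup{(a)} For $\cC=\CAlg$, evaluation at $s$ identifies $\Map_\cC(E'_\QQ,D)$ with
the subspace of $\Map(L,D)$ consisting of units of $D$.

\textup{(b)} For $\cC=\NAlg$, evaluation at $s^+$ identifies $\Map_\cC(E'_\QQ,D)$ with
the subspace of $\Map(L^+,D)$ consisting of units of $D^+$.
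\end{thm}

\begin{proof}
We prove (b). Let $Q=\NSym(L^+)_\QQ$, let $x\colon L^+\to Q$ be the tautological class,
and let $z=(x,N(x)^-)\colon L\to Q$. We claim that the map
\begin{equation}\label{E:free}
\bigoplus_{n\ge0}L^n\longrightarrow Q
\end{equation}
given by the powers of $z$ has a section.

Let $\FEt_n$ be the presheaf of groupoids of finite \'etale covers of degree $n$. By
(N3), maps from $\NSym(F)$ to a spectrum $M$ are the sections over $\coprod_n\FEt_n$ of
the presheaf
\[
(p\colon Y\to X)\longmapsto\Map(p_\otimes F_Y,M_X).
\]
Rational spectra on which $\angles{-1}=1$ satisfy \'etale descent
\cite[Theorems 14.3.4 and 16.2.13]{CD}. On rational spectra with $\angles{-1}=-1$ the
class $\rho$ of the unit $-1$ is invertible, so they satisfy real \'etale descent
\cite[Theorem 35]{Ba}. Apply this to the internal Hom from $p_\otimes F_Y$ to $M_X$. We
find that our presheaf is an \'etale sheaf if $M=M^+$, and a real \'etale sheaf if
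$M=M^-$.

The map $B\Sigma_n\to\FEt_n$ is an \'etale local equivalence. The map
\[
\coprod_{a+2b=n}B\bigl(\Sigma_a\times(C_2\wr\Sigma_b)\bigr)\longrightarrow\FEt_n
\]
classifying the covers $S^{\sqcup a}\sqcup S[i]^{\sqcup b}$ is a real \'etale local
equivalence. Indeed the points of that topology are henselian local rings with real
closed residue field, and their finite \'etale algebras correspond to finite
$C_2$-sets. Hence
\begin{align*}
\NSym(F)^+_\QQ&=\bigoplus_n\bigl((F^{\wedge n})^+_\QQ\bigr)_{h\Sigma_n},\\
\NSym(F)^-_\QQ&=\bigoplus_{a,b}
\bigl((F^{\wedge a}\wedge(q_\otimes q^*F)^{\wedge b})^-_\QQ\bigr)
_{h(\Sigma_a\times(C_2\wr\Sigma_b))}.
\end{align*}
For $F=L^+$ the terms with $a>0$ in the second sum vanish. Also
$q^*L^+=S^{4,2}_\QQ$, so $(q_\otimes q^*L^+)^-=L^-$ by Lemma \ref{L:square}, and its
map to $Q$ is $N(x)^-$. The projection of a rational spectrum to its homotopy orbits
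under a finite group has a section. This proves the claim.

Let $Q\to E'_\QQ$ be the normed map sending $x$ to $s^+$. The minus part of a rational
spectrum vanishes over $S[i]$, so $q^*s^+$ is a unit. Therefore $N(s^+)$ is a unit, and
so is the image of $z$. By \eqref{E:powers} the composite of \eqref{E:free} with
$Q\to E'_\QQ$ has a retraction. So \eqref{E:free} is an equivalence, and
$E'_\QQ=Q[z^{-1}]$. Normed maps $E'_\QQ\to D$ are thus the normed maps $Q\to D$ which
invert $z$. As we have just seen, this happens exactly when the image of $x$ is a unit
of $D^+$.

For (a) take for $Q$ the free rational $E_\infty$ ring on $L$ and for $z$ the
tautological class. Then \eqref{E:free} again has a section, and we conclude in the
same way.
\end{proof}

\section{Periods and the classification}\label{S:periods}

For $x\in1+\hn_\QQ$ let $g_x\colon E_\QQ\to\hE_\QQ$ be the map of monoids with
$g_x(t)=xt$. So $g_1$ is the canonical map. For $a=\sum a_i\in A_\QQ$ we have
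\begin{equation}\label{E:gx}
g_x(at^n)=\sum\nolimits_ia_ix^{i+n}t^n .
\end{equation}
The automorphisms of the monoid $E_\QQ$ which are the identity on every $H_\sigma$ are
given by $t\mapsto ut$ with $u\in1+\nn_\QQ$. They form a group, which acts on the set of
the $g_x$ by composition.

\begin{defn}\label{D:periods}
The set $P(S)$ is the set of orbits of this action. Explicitly it is the quotient of
$1+\hn_\QQ$ by the relation
\[
x\sim\sum\nolimits_iu_ix^{i+1}\qquad\text{for }u=\sum\nolimits_iu_i\in1+\nn_\QQ .
\]
The idempotents $h/2$ and $1-h/2$ split it as $P^+(S)\times P^-(S)$. The \emph{period}
$\per(E')\in P(S)$ of a multiplication is the class of
$\kappa(t)/t=\angles{\kappa,v}$.
\end{defn}

\begin{lem}\label{L:period}
As $s$ runs through the generators, $\kappa(s)/t$ runs through the whole class
$\per(E')$. Isomorphic monoids have the same period.
\end{lem}

\begin{proof}
Let $\lambda\colon E_\QQ\to E'_\QQ$ be the isomorphism of monoids with $\lambda(t)=t$.
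It is the identity on every $H_\sigma$, so the generators are the $\lambda(ut)$ with
$u\in1+\nn_\QQ$. We have $\kappa\lambda=g_x$ for $x=\kappa(t)/t$. This proves the first
assertion. An isomorphism $\psi\colon E''\to E'$ is unipotent by Lemma
\ref{L:rigid}(c), so it permutes the generators. By Lemma \ref{L:hat}(c),
$\kappa\psi$ is the unipotent map of monoids of $E''$. This proves the second.
\end{proof}

Next we show that regluing does not change the underlying spectrum.

\begin{prop}\label{P:reglue}
Let $g\colon E_\QQ\to\hE_\QQ$ be a map in $\cC$ with $g(t)=xt$ and $x\in1+\hn_\QQ$. Let
$E^g$ be the pullback of $g$ and $\hE\to\hE_\QQ$. Then $E^g$ is equivalent to a
$\cC$-structure of period $[x]$.
\end{prop}

\begin{proof}
For a subgroup $I$ of $\pi_0M$, say that $\delta\colon E\to M$ has values in $I$ if
$\angles{\delta,\Lambda}\subset I$. Suppose $\delta\colon E\to E_\QQ$ has values in the
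graded ideal $\nn_\QQ^j$, with $j\ge0$. By \eqref{E:action} and \eqref{E:gx}, the map
$(g-g_1)\delta$ has values in $\nn^j\hn_\QQ$. By \eqref{E:dense} this group lies in
$\hn+\nn_\QQ^{j+1}$. Since $\Lambda$ is free, we can write
\[
(g-g_1)\delta=\widehat\delta-g_1\delta'
\]
with $\widehat\delta\colon E\to\hE$ having values in $\hn$ and
$\delta'\colon E\to E_\QQ$ having values in $\nn_\QQ^{j+1}$.

Start with the canonical map $\delta_0\colon E\to E_\QQ$ and put
$\delta_{j+1}=\delta_j'$. By Lemma \ref{L:places}(b) we have $\delta_{m+1}=0$ for some
$m$. Let $\varphi=\delta_0+\dots+\delta_m$, and let $\widehat\varphi$ be the sum of the
completion map and of $\widehat\delta_0,\dots,\widehat\delta_m$. Adding the equations
gives $g\varphi=\widehat\varphi$ in $[E,\hE_\QQ]$. So there is a map
$\Phi\colon E\to E^g$ with components $\widehat\varphi$ and $\varphi$.

The map $\widehat\varphi$ is unipotent, so $\Phi$ is an equivalence modulo every prime.
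The map $\varphi$ is the identity on every $H_\sigma$, so $\Phi$ is a rational
equivalence. Hence $\Phi$ is an equivalence. The element $\Phi^{-1}(1)$ lies in
$1+\nn$. After composing $\Phi$ with multiplication by this element, which is
unipotent, we may assume that $\Phi$ preserves the unit.

Transporting the structure of $E^g$ along $\Phi$ gives a $\cC$-structure with
$\kappa=\widehat\varphi$. The generator $s=\varphi_\QQ^{-1}(t)$ has
$\kappa(s)=g(t)=xt$.
\end{proof}

\begin{thm}\label{T:classification}
\textup{(a)} The maps $\per\colon\pi_0\Me(S)\to P(S)$ and
$\per^+\colon\pi_0\Mn(S)\to P^+(S)$ are bijective.

\textup{(b)} The space of automorphisms of a $\cC$-structure is equivalent to
$\Map(\one_\QQ,E)$ for $\cC=\CAlg$ and to $\Map(\one^+,E)$ for $\cC=\NAlg$.

\textup{(c)} If $A$ has no nonzero divisible subgroup, then every multiplication on
$E$ underlies an $E_\infty$ ring.
\end{thm}

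\begin{proof}
(a) \emph{Injectivity.} Let $E'$ and $E''$ be normed structures with the same
$\per^+$. By Lemma \ref{L:period} there are generators $s'$ and $s''$ with
$\kappa'(s')^+=\kappa''(s'')^+$. Theorem \ref{T:rational} gives a normed equivalence
$E'_\QQ\simeq E''_\QQ$ taking $(s')^+$ to $(s'')^+$. It also gives a homotopy of normed
maps making this equivalence compatible with the maps to $\hE_\QQ$. So $E'\simeq E''$
by \eqref{E:fracture}. For $E_\infty$ structures omit the superscripts.

\emph{Surjectivity.} Let $x\in1+\hn_\QQ$. For $E_\infty$ structures, $g_x$ lifts to
$\CAlg$ by Theorem \ref{T:rational}, and we apply Proposition \ref{P:reglue}.

For normed structures, Theorem \ref{T:rational} gives a normed map
$g\colon E_\QQ\to\hE_\QQ$ with $g(\alpha)=x\alpha$. We must control $g$ on the minus
part. The additive map $(2-h)N$ on $\hA$ preserves $\nn$, because $N$ is multiplicative
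and preserves $A$. So it preserves $\hn$ by Lemma \ref{L:hat}(a). On $\hA_\QQ$ it is
$\QQ$-linear and equal to $2N(-)^-$. Hence $y=(x^+,N(x)^-)$ lies in $1+\hn_\QQ$. The
unit $s=(\alpha,N(\alpha)^-)\colon L\to E_\QQ$ satisfies $g(s)=ys$. By
\eqref{E:powers} we can write $t=\sum c_ns^n$ with $c_n\in[L,L^n]$. Then
\[
g(t)=\sum c_ns^ny^n\in(1+\hn_\QQ)t .
\]
Now Proposition \ref{P:reglue} gives a normed structure with $\per^+=[x^+]$.

(b) Let $L'=L$ for $\CAlg$ and $L'=L^+$ for $\NAlg$, and let $t'$ be the restriction of
$t$ to $L'$. Every endomorphism $\psi$ of $E'$ in $\cC$ is unipotent. So it is an
equivalence, and $\kappa\psi$ is unipotent. By \eqref{E:fracture} and Theorem
\ref{T:complete}, the space of automorphisms is therefore the fiber of
\[
\Map_\cC(E'_\QQ,E'_\QQ)\to\Map_\cC(E'_\QQ,\hE_\QQ)
\]
over $\kappa$. By Theorem \ref{T:rational} this is the space of units in the fiber of
$\Map(L',E'_\QQ)\to\Map(L',\hE_\QQ)$ over $\kappa(t')$.

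The fiber of $E'_\QQ\to\hE_\QQ$ is that of $E'\to\hE$, and $\Map(L',\hE)$ is
contractible. So subtracting $t'$ identifies the whole fiber over $\kappa(t')$ with
$\Map(L',E)$. The symbols of a class coming from $\Map(L',E)$ are integers divisible by
every integer, so they vanish. Hence every point of the fiber has the same symbols as
$t'$ and is a unit. Finally $\Map(L^\pm,E)\simeq\Map(\one^\pm,E)$, because
$E\wedge L^\pm$ and $E\wedge\one^\pm$ are equivalent $E$-modules.

(c) Take $\lambda$ and $g=\kappa\lambda$ as in the proof of Lemma \ref{L:period}, and
lift $g$ to $\CAlg$. There is a map $\Phi\colon E'\to E^g$ with components $\kappa$ and
$\lambda^{-1}$, and it is an equivalence of spectra. It becomes a map of monoids after
composing with the completion map $E^g\to\hE$. The kernel of $A\to\hA$ is divisible and
so is zero. By \eqref{E:UCT} the completion map of $E^g\simeq E$ is then injective on
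maps from $\one$ and from $E\wedge E$. So $\Phi$ is a map of monoids.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}]
The class of $1$ in $1+\hn_\QQ$ is the image of $1+\nn_\QQ$. So $P^\pm(S)$ is a point
exactly when $(\hn_\QQ/\nn_\QQ)^\pm=\Ext(\QQ,\nn)^\pm$ vanishes. The rest is Theorem
\ref{T:classification}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:unique}]
Part (a) follows from Proposition \ref{P:existence}, Lemma \ref{L:period} and Theorem
\ref{T:classification}(a). For (b), compatibility with the tensor product determines
the restriction of a map $E\wedge E\to E$ to each stage of a sequential colimit
presentation of $E\wedge E$. This is the element $\bar m$ of \cite[\S11]{PW}, whose
determination uses no finiteness hypothesis. Every element of $\pi_0(E\wedge E\wedge E)$
comes from one of the stages. So two compatible products have the same Kronecker
pairing, and they are equal by \eqref{E:UCT}.
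\end{proof}

\section{Fields, number rings and the projective plane}

In this section $S$ is regular and separated. Let $F\colon KO_n(S)\to K_n(S)$ and
$H\colon K_n(S)\to KO_n(S)$ be the forgetful and hyperbolic maps, and let $\iota$ be the
duality involution of $K_n(S)$. We have $HF=h$, $FH=1+\iota$, $\iota F=F$ and
$\angles{-1}H=H$. By Lemma \ref{L:places}(a) the two maps restrict to maps between $\nn$
and the group $\widetilde K_0(S)$ of classes of rank zero. So for any additive functor
$T$ from abelian groups to $\QQ$-vector spaces we have
\begin{equation}\label{E:plus}
T(KO_n(S))^+\cong T(K_n(S))^\iota,\qquad
T(\nn)^+\cong T(\widetilde K_0(S))^\iota .
\end{equation}
For $n\ge0$ we also have the universal coefficient sequence
\begin{equation}\label{E:loops}
0\to\Ext(\QQ,KO_{n+1}(S))^\pm\to\pi_n\Map(\one^\pm,E)\to\Hom(\QQ,KO_n(S))^\pm\to0 .
\end{equation}
A finitely generated group $M$ has $\Hom(\QQ,M)=0$ and
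$\Ext(\QQ,M)=\Ext(\QQ,\ZZ)\otimes M$, where $\Ext(\QQ,\ZZ)$ is a nonzero $\QQ$-vector
space.

\begin{proof}[Proof of Theorems \ref{T:examples} and \ref{T:contractible}]
(a) In dimension at most $1$ we have $\widetilde K_0(S)=\operatorname{Pic}(S)$, on which
$\iota=-1$. So $\Ext(\QQ,\nn)^+=0$ by \eqref{E:plus}. The group
$\widetilde K_0(\mathbf P^2_k)\cong\ZZ^2$ contains the nonzero invariant class
$[\mathcal O(1)]+[\mathcal O(-1)]-2$, so in that case $\Ext(\QQ,\nn)^+\ne0$. Now apply
Theorem \ref{T:main}.

(b) Here $\nn=GW(k)_{\mathrm{tors}}$ and $\nn_\QQ=0$. So the relation of Definition
\ref{D:periods} is trivial, and $P(\Spec k)\cong\Ext(\QQ,\nn)$ by \eqref{E:dense}. The
fundamental ideal $I$ satisfies $2^nI\subset I^{n+1}$, and $\bigcap I^n=0$ by the
theorem of Arason and Pfister \cite[Chapter X]{Lam}. So $GW(k)$ has no nonzero divisible
subgroup. Both bijections now follow from Theorem \ref{T:classification} and Lemma
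\ref{L:period}.

A torsion group $M$ with no nonzero divisible subgroup has $\Ext(\QQ,M)=0$ if and only
if it has bounded exponent \cite[\S54]{Fu}. The torsion of $GW(k)$ has bounded exponent
if and only if the Pythagoras number of $k$ is finite \cite[Chapter XI, \S5]{Lam}.
Since $\nn$ is $2$-primary, $\Ext(\QQ,\nn)$ is a vector space over $\QQ_2$. So it is
uncountable when it is nonzero.

(c) Let $S=\Spec\mathcal O_K[\frac12]$. The space $\Mn(S)$ is connected by (a). The
groups $K_n(S)$ are finitely generated by Quillen's theorem. So Theorem \ref{T:main},
\eqref{E:plus} and \eqref{E:loops} give
\[
\pi_n\Mn(S)\cong\Ext(\QQ,\ZZ)\otimes(K_n(S)_\QQ)^\iota\qquad(n\ge1),
\]
as sets when $n=1$. By Borel's theorem $K_n(S)_\QQ$ vanishes for even $n>0$. The group
$K_{2j-1}(S)_\QQ$ has weight $j$, so $\iota$ acts on it by $(-1)^j$. For even $j$ its
dimension is the number of pairs of nonreal embeddings of $K$ in $\CC$ (see \cite{We}).
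Hence $\Mn(S)$ is contractible exactly when $K$ is totally real. The case $K=\QQ$ is
Theorem \ref{T:contractible}.

Finally let $S=\Spec\Zh$. Then $\nn=\ZZ/2$, so $\Me(S)$ is connected. The composite
\[
KO_4(S)\to\pi_{4,0}E[\eta^{-1}]\cong W(\Zh)\to\ZZ
\]
ending with the signature is nonzero, because $E_\QQ^-=E[\eta^{-1}]_\QQ$. So $KO_4(S)$
has a direct summand $\ZZ$, and $\pi_4\Me(S)\ne0$ by \eqref{E:loops}.
\end{proof}

\end{document}
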